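\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\pf}{\noindent{\bf Proof}~~}
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\begin{document}

\begin{center}
{\bf\LARGE Which spaces guarantee a primitive chaotic behavior}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\noindent\bf Abstract.}~~Ogasawara and Oishi showed that a Cantor set carries a primitive chaos on a clopen partition with any finite number of members. We prove that a compact metric space does so if and only if it has uncountably many components. We then determine when the behavior can be made chaotic in the usual sense: a disconnected compact metric space carries a topologically exact map if and only if all its components are nowhere dense. In that case every clopen partition supports a primitive chaos given by one exact map with periodic specification and shadowing, whose natural extension is the shift over a Cantor alphabet. For connected spaces no Borel criterion exists, since the continua carrying an exact map, and those carrying a transitive map, form complete analytic sets.

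\section{Introduction}

A chaotic motion makes demands on the space in which it takes place, and some spaces allow no interesting motion at all. The aim of this paper is to identify these demands exactly, starting from the simplest mechanism of chaos.

The tent map stretches each half of the interval over the whole, so an orbit can visit the two halves in any prescribed order. Ogasawara \cite{O2010} isolated this feature under the name of primitive chaos. For finitely many nonempty subsets $X_1,\ldots,X_n$ of a set $X$ and maps $f_i:X_i\to X$, it reads as follows.
\begin{itemize}
\item[(P)] Every sequence $i_0,i_1,\ldots$ in $\{1,\ldots,n\}$ is the itinerary of an orbit; that is, there are points $x_j\in X_{i_j}$ with $x_{j+1}=f_{i_j}(x_j)$ for all $j\ge0$.
\end{itemize}
Two kinds of spaces are known to guarantee (P). Here a continuum is a nonempty connected compact metric space, a Peano continuum is a locally connected one, and clopen means closed and open.

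\begin{thm}[\cite{O2010,OO}]\label{old}
{\rm (i)} A Peano continuum with more than one point has finite covers by arbitrarily small subcontinua $X_i$, with continuous surjections $f_i:X_i\to X$ satisfying {\rm (P)}.

{\rm (ii)} For each $n$, a Cantor set has a clopen partition $\{X_1,\ldots,X_n\}$ with continuous surjections $f_i:X_i\to X$ satisfying {\rm (P)}.
\end{thm}

Later work on primitive chaos \cite{O2014,O2015} keeps to these two classes. It obtains transitivity and dense periodic points from the hypothesis that long itineraries determine uniformly small sets \cite{O2012,O2015}. For a clopen partition that hypothesis forces $X$ to be a Cantor set, so it cannot lead to new spaces.

The existence of a single chaotic map has been studied separately. A continuous map $f:X\to X$ is \emph{transitive} if for all nonempty open $U,V$ some $f^k(U)$, $k\ge1$, meets $V$. It is \emph{mixing} if this holds for all large $k$, \emph{weakly mixing} if $f\times f$ is transitive, and \emph{exact} if for each nonempty open $U$ some $f^k(U)$ equals $X$. Extending a construction of Agronsky and Ceder \cite{AC}, Karasov\'a and Vejnar \cite{KV} proved that every Peano continuum carries an exact map with dense periodic points; see \cite{KKO1,KKO2} for subsequent developments. Among disconnected spaces, minimal maps on almost totally disconnected compacta were treated in \cite{BDHSS}, and chain transitive homeomorphisms in \cite{AR}. Sivak \cite{Si} studied the topology of transitive $\omega$-limit sets. I have not been able to consult that paper, and I claim no priority for the clause of Theorem \ref{main} that concerns mere transitivity.

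We replace both parts of Theorem \ref{old} by equivalences (Theorem \ref{P}), determine all disconnected compact metric spaces with an exact map and give a model for that map (Theorem \ref{main}), and prove that no Borel condition does the same for continua (Theorem \ref{ana}). Throughout, $X$ is a nonempty compact metric space with metric $d$, $C$ is the middle-third Cantor set, and $\N=\{0,1,\ldots\}$.

\section{Necessary and sufficient conditions for the property (P)}

We begin with two known results. The first is a nested intersection argument.

\begin{pro}[\cite{O2010}]\label{nest}
If the sets $X_i\subset X$ are nonempty and closed and the maps $f_i:X_i\to X$ are continuous and onto, then {\rm (P)} holds.
\end{pro}

The second is the parametrization theorem of M\"agerl, Mauldin and Michael. When $Z$ is a point, it is the Alexandroff--Hausdorff theorem that $C$ maps onto every nonempty compact metric space, on which Theorem \ref{old}(ii) rests.

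\begin{pro}[\cite{MMM}]\label{param}
Let $r:X\to Z$ be an open continuous surjection onto a zero-dimensional compact metric space. There is a continuous surjection $E:C\times Z\to X$ with $r(E(c,z))=z$ for all $(c,z)$.
\end{pro}

To supply the surjections in Proposition \ref{nest}, the pieces need not be Cantor sets. The following standard observation suffices.

\begin{pro}\label{onto}
A compact metric space with uncountably many components maps continuously onto $C$, and hence onto every nonempty compact metric space.
\end{pro}

\pf Its space of components is compact, metrizable, zero-dimensional and uncountable. Such a space contains a Cantor set and retracts onto it \cite[6.5, 7.3]{Ke}. \eop

This already yields the exact range of Theorem \ref{old}. A \emph{tiling} is a finite cover by the closures of pairwise disjoint nonempty open sets, and a space is \emph{perfect} if it has no isolated point.

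\begin{thm}\label{P}
Let $X$ have more than one point.

{\rm (i)} $X$ has finite covers by arbitrarily small closed sets, with continuous maps satisfying {\rm (P)}, if and only if $X$ is perfect. The covers can then be taken to be tilings, and the maps to be onto.

{\rm (ii)} Let $n\ge2$. Then $X$ has a clopen partition into $n$ sets, with continuous maps satisfying {\rm (P)}, if and only if $X$ has uncountably many components. The maps can then be taken to be onto.
\end{thm}

\pf (i) If $x$ is isolated, a sufficiently fine cover has a member $X_i=\{x\}$. By (P), the point $f_i(x)$ lies in every member. This is impossible once all members have diameter less than $\frac12\operatorname{diam}X$.

Conversely, let $X$ be perfect and cover it by small open balls $B_1,\ldots,B_m$. The nonempty sets among $B_i\setminus\overline{B_1\cup\cdots\cup B_{i-1}}$ are open and disjoint, and their union is dense. Let $O$ be one of them. It contains a Cantor set, so Tietze's theorem gives a continuous $u:X\to[0,1]$ with $u(O)=[0,1]$. Let $G$ and $H$ be the unions of the gaps of $C$ removed at odd and at even steps, respectively. Their closures are $G\cup C$ and $H\cup C$, and each closure has uncountably many components. Put
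\[
O'=O\cap u^{-1}(G),\qquad O''=O\setminus\overline{O'}.
\]
Then $u(O')=G$ and $H\subset u(O'')\subset H\cup C$. Hence $\overline{O'}$ and $\overline{O''}$ map onto $G\cup C$ and $H\cup C$, so both have uncountably many components. Splitting every $O$ in this way gives a fine tiling to which Propositions \ref{onto} and \ref{nest} apply.

(ii) For a clopen partition with continuous maps, the itinerary is a continuous map $X\to\{1,\ldots,n\}^{\N}$. It is constant on components, and it is onto by (P). So there are uncountably many components.

Conversely, take a continuous surjection $X\to C$ and pull back a partition of $C$ into $n$ nonempty clopen sets. Each piece maps onto a Cantor set and hence onto $X$, and Proposition \ref{nest} applies. \eop

\section{Conditions for a chaotic map}

Theorem \ref{P} does not yet give chaos on the whole space. For instance, $C\cup[2,3]$ satisfies both of its conditions, but we shall see that it has no transitive map. We therefore look for a single chaotic map, and we also ask that the pieces can be chosen freely, in the following sense.
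\begin{itemize}
\item[(F)] For any nonempty open sets $U_1,\ldots,U_n\subset X$ there is one continuous map $f:X\to X$ with $f(U_i)=X$ for all $i$.
\end{itemize}
Under (F), every tiling, and in particular every clopen partition, satisfies (P) with the restrictions of a single map. A space with an exact map has (F), as one sees by taking a high iterate.

The main step is to produce an open map to which Proposition \ref{param} can be applied. The quotient map onto the space of components need not be open, so we construct another one.

\begin{pro}\label{open}
Suppose that every component of $X$ is nowhere dense, and let $U_1,\ldots,U_n$ be nonempty open sets. There is an open continuous map $r:X\to\{0,1\}^{\N}$ with $r(U_i)=\{0,1\}^{\N}$ for all $i$.
\end{pro}

\pf Choose nonempty open sets $V_i$ with $\overline{V_i}\subset U_i$, and a base $W_0,W_1,\ldots$ of nonempty open sets. We define continuous functions $r_j:X\to\{0,1\}$ recursively, so that $r_j$ takes both values on every nonempty set
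\begin{equation}\label{atoms}
W\cap\{x:\ r_0(x)=a_0,\ldots,r_{j-1}(x)=a_{j-1}\},
\end{equation}
where $W\in\{V_1,\ldots,V_n,W_0,\ldots,W_j\}$ and $a_0,\ldots,a_{j-1}\in\{0,1\}$.

There are finitely many sets (\ref{atoms}), and they are open. Each meets infinitely many components, since a finite union of nowhere dense sets is nowhere dense. We can therefore pick a pair of points in each of them so that all the points picked lie in different components. In a compact metric space, different components are separated by clopen sets. Thus some clopen set contains the first point of every pair and the second point of none. Let $r_j$ be its indicator function.

Put $r=(r_j)_{j\in\N}$. Suppose that $x\in W_m$ and that $a\in\{0,1\}^{\N}$ agrees with $r(x)$ in the coordinates $j<m$. By induction, every initial segment of $a$ is an initial segment of $r(x')$ for some $x'\in W_m$. By compactness, $a\in r(\overline{W_m})$. So $r(\overline{W_m})$ is a neighborhood of $r(x)$. If $U$ is open and $x\in U$, we can choose $m$ with $x\in W_m\subset\overline{W_m}\subset U$; hence $r$ is open. The same induction, started at $j=0$, gives $r(\overline{V_i})=\{0,1\}^{\N}$. \eop

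Next we make a shift pass through $X$. Let $\Omega=C^{\N}$, and let $\sigma:\Omega\to\Omega$ be the shift, $(\sigma\omega)_j=\omega_{j+1}$.

\begin{pro}\label{through}
Let $X$ and $U_1,\ldots,U_n$ be as in Proposition \ref{open}, and let $S:Z\to Z$ be a continuous surjection of a nonempty zero-dimensional compact metric space. There are continuous surjections $r:X\to\Omega\times Z$ and $e:\Omega\times Z\to X$ such that
\[
r\circ e=\sigma\times S,\qquad e(r(U_i))=X\quad(i=1,\ldots,n).
\]
\end{pro}

\pf Since $\Omega\times Z$ is a Cantor set, Proposition \ref{open} gives an open map $r:X\to\Omega\times Z$ sending each $U_i$ onto $\Omega\times Z$. Take $E:C\times(\Omega\times Z)\to X$ from Proposition \ref{param}, and put
\[
e(\omega,z)=E\bigl(\omega_0,(\sigma\omega,Sz)\bigr).
\]
The argument of $E$ ranges over all of $C\times\Omega\times Z$, so $e$ is onto. Moreover, $r(e(\omega,z))=(\sigma\omega,Sz)$. \eop

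The maps $e\circ r$ and $r\circ e$ are shift equivalent in the sense of Williams \cite{Wi}. Taking $Z$ to be a point leads to the main theorem, for which we recall three notions.

A map $f$ has \emph{periodic specification} if for every $\varepsilon>0$ there is $m$ with the following property. Given points $x_1,\ldots,x_l$ and integers $k_i\ge1$, $m_i\ge m$, put $t_i=\sum_{h\le i}(k_h+m_h)$ and $t_0=0$. Then some $y=f^{t_l}(y)$ satisfies $d(f^{t_{i-1}+j}(y),f^j(x_i))<\varepsilon$ for all $i$ and $0\le j<k_i$. This implies that the periodic points are dense.

A map $f$ has \emph{shadowing} if for every $\varepsilon>0$ there is $\delta>0$ such that, whenever $d(f(x_j),x_{j+1})<\delta$ for all $j\ge0$, some $y$ satisfies $d(f^j(y),x_j)<\varepsilon$ for all $j\ge0$. The \emph{natural extension} of $f$ is the homeomorphism it induces on $\{(x_j)\in X^{\N}:f(x_{j+1})=x_j\text{ for all }j\}$.

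\begin{thm}\label{main}
For a disconnected compact metric space $X$, the following are equivalent.
\begin{itemize}
\item[\rm(a)] Every component of $X$ is nowhere dense.
\item[\rm(b)] $X$ carries a weakly mixing map.
\item[\rm(c)] $X$ carries an exact map.
\item[\rm(d)] $X$ has the property {\rm (F)}.
\item[\rm(e)] For any nonempty open $U_1,\ldots,U_n$ there are continuous surjections $r:X\to\Omega$ and $e:\Omega\to X$ such that $r\circ e=\sigma$ and $f=e\circ r$ maps each $U_i$ onto $X$.
\end{itemize}
Every map $f$ as in {\rm(e)} is exact and has periodic specification and shadowing, and its natural extension is conjugate to the two-sided shift on $C^{\Z}$. If $X$ has infinitely many components, {\rm(a)--(e)} are also equivalent to the existence of a transitive map.
\end{thm}

\pf Proposition \ref{through} gives (a)$\Rightarrow$(e). Let $f$ be as in (e). Then
\begin{equation}\label{inter}
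f\circ e=e\circ\sigma,\qquad r\circ f=\sigma\circ r.
\end{equation}

\emph{Exactness.} If $U$ is nonempty and open, $e^{-1}(U)$ contains a nonempty set defined by conditions on the first $k$ coordinates, for some $k$. So $f^k(U)\supset e(\sigma^k(e^{-1}(U)))=e(\Omega)=X$. This proves (e)$\Rightarrow$(c).

\emph{Specification.} Choose $m$ so that $d(e(\omega),e(\omega'))<\varepsilon$ whenever $\omega$ and $\omega'$ agree in the first $m$ coordinates. Choose $\omega^i\in e^{-1}(x_i)$. Write down the first $k_i+m_i$ symbols of $\omega^i$ for $i=1,\ldots,l$ in turn, and repeat this word periodically to obtain $\omega$. By (\ref{inter}), $y=e(\omega)$ is as required.

\emph{Shadowing.} Choose $m\ge1$ and $\eta>0$ so that $d(e(\omega),e(\omega'))<\varepsilon/2$ whenever $|\omega_i-\omega'_i|\le m\eta$ for all $i<m$. Choose $\delta<\varepsilon/2$ so that $d(x,x')<\delta$ implies $|r(x)_i-r(x')_i|<\eta$ for all $i<m$. Given $(x_j)$ with $d(f(x_j),x_{j+1})<\delta$, pick $x_{-1}\in f^{-1}(x_0)$ and put $\omega^j=r(x_{j-1})$ for $j\ge0$. Since $\sigma\omega^j=r(f(x_{j-1}))$ and $\omega^{j+1}=r(x_j)$, we have $|\omega^j_{i+1}-\omega^{j+1}_i|<\eta$ for $i<m$. Thus $\omega=(\omega^0_0,\omega^1_0,\ldots)$ satisfies
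\[
|(\sigma^j\omega)_i-\omega^j_i|=|\omega^{j+i}_0-\omega^j_i|\le m\eta\qquad(i<m).
\]
Hence $f^j(e(\omega))=e(\sigma^j\omega)$ is within $\varepsilon/2$ of $e(\omega^j)=f(x_{j-1})$, and so within $\varepsilon$ of $x_j$.

\emph{Natural extension.} The maps $(x_j)\mapsto(r(x_j))$ and $(\omega^j)\mapsto(e(\omega^{j+1}))$ are mutually inverse, and by (\ref{inter}) they conjugate the natural extensions of $f$ and $\sigma$. That of $\sigma$ is the shift on $C^{\Z}$.

\emph{Necessity of} (a). Clearly (c) implies (b) and (d). Suppose that a component $H$ has nonempty interior $U$. No continuous image of $H$ meets both $H$ and the nonempty open set $X\setminus H$. This rules out (d). It also rules out (b), since weak mixing would give one $k$ for which $f^k(U)$ meets both $U$ and $X\setminus H$.

Finally, suppose that $H$ is as above and $f$ is transitive. Then $f^k(U)$ meets $U$ for some $k\ge1$, so $f^k(H)\subset H$. The closed set $H\cup f(H)\cup\cdots\cup f^{k-1}(H)$ is forward invariant and contains $U$, so it equals $X$. Thus $X$ has at most $k$ components. \eop

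Condition (a) holds for $C\times Y$, whatever the nonempty compact metric space $Y$. A simple instance of (e) is the map $f(\omega,t)=(\sigma\omega,h(\omega_0))$ on $\Omega\times[0,1]$, where $h:C\to[0,1]$ is the Cantor function.

Other choices of $S$ give other kinds of chaos on the same spaces. In Proposition \ref{through}, the map $f=e\circ r$ is a factor of $\sigma\times S$ and has $S$ as a factor. Since $\sigma$ is exact, $f$ is transitive, mixing or exact precisely when $S$ is. For the shift $S$ on $\{0,1\}^{\Z}$ we obtain a mixing map that is not exact, as was obtained for Peano continua in \cite{KKO1}.

The theorem also has a consequence for connected spaces, if we allow separate branches as in (P).

\begin{cor}
Suppose that every continuum in $X$ of diameter less than $\varepsilon$ is nowhere dense. Every tiling $\{X_1,\ldots,X_n\}$ by sets of diameter less than $\varepsilon$ has continuous surjections $f_i:X_i\to X$ with the following property. Each nonempty open set $U$ contains the initial point of a periodic orbit, and for some $k$ every point of $X$ is reached from $U$ by an orbit in $k$ steps.
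\end{cor}

\pf Let $\tilde X$ be the disjoint union of the tiles, and let $q:\tilde X\to X$ be the natural map. A tile is the closure of an open set, so its components, being nowhere dense in $X$, are nowhere dense in the tile. Thus $\tilde X$ satisfies (a), and in particular is disconnected. Take $f$ from (e) with $f(X_i)=\tilde X$ for all $i$, and put $f_i=q\circ f|_{X_i}$. The map $q$ sends orbits of $f$ to orbits of $(f_i)$. Apply the density of periodic points and the exactness of $f$ to $q^{-1}(U)$. \eop

The corollary applies to every nondegenerate indecomposable continuum, because its proper subcontinua are nowhere dense. This includes Cook's continuum $M$ \cite{Co}, which is hereditarily indecomposable and has the property that every continuous map from a subcontinuum of $M$ into $M$ is constant or the inclusion.

The maps in (e) have infinite topological entropy, because $\sigma$ is a factor. Cook's continuum shows that this cannot be avoided in general.

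\begin{pro}\label{ent}
There is a compact metric space satisfying {\rm(a)} on which every transitive map has infinite topological entropy.
\end{pro}

\pf Take a Whitney level of $M$ other than the two trivial ones. It is a nondegenerate continuum in the Hausdorff metric, and its members are subcontinua of diameter at least some $\delta>0$. They are pairwise disjoint, since $M$ is hereditarily indecomposable (see \cite{IN}). Choose a Cantor set $\mathcal C$ in this level, and let $X\subset M$ be the union of its members. The map $X\to\mathcal C$ sending a point to the member containing it has a closed graph, so it is continuous. Hence the components of $X$ are the members of $\mathcal C$. Each is a limit of others, so (a) holds.

Let $f:X\to X$ be transitive. On each member, $f$ is constant or the identity. The members on which it is constant form a closed subset of $\mathcal C$, so $f$ is the identity on the open union of the others. As $X$ is perfect and $f$ is transitive, this union is empty. A transitive map of a compact space is onto, so every fiber of $f$ contains a member of $\mathcal C$. For each $N$, the fiber therefore contains $N$ points at mutual distances at least $\delta/N$. Taking such preimages $k$ times in succession gives $N^k$ points, any two of which are at least $\delta/N$ apart at some time less than $k$. Thus the entropy is at least $\log N$ for every $N$. \eop

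\section{The connected case}

It remains to ask whether continua admit a criterion like (a). We regard compact metric spaces as points of the space $\mathcal K(Q)$ of nonempty compact subsets of the Hilbert cube $Q$, with the Hausdorff metric. Condition (a) defines a $G_\delta$ set there. Indeed, it fails if and only if, for some $W$ in a countable base of $Q$, the open condition $W\cap X\ne\emptyset$ holds together with the closed condition that $W\cap X$ lies in a subcontinuum of $X$.

A subset of a Polish space is \emph{complete analytic} if it is analytic and every analytic subset of $\N^{\N}$ is its preimage under some continuous map. Such a set is not Borel. By Hurewicz's theorem \cite[27.5]{Ke}, the uncountable members of $\mathcal K(C)$ form a complete analytic set. We transfer this to dynamics by the following proposition, which is proved in the Appendix.

\begin{pro}\label{red}
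There are continuous maps $K\mapsto A_K$ and $K\mapsto B_K$ from $\mathcal K(C)$ to the continua in $\mathcal K(Q)$ such that:
\begin{itemize}
\item[\rm(i)] if $K$ is uncountable, then $A_K$ carries an exact map and $B_K$ carries a transitive map;
\item[\rm(ii)] if $K$ is countable, then $A_K$ fails {\rm(F)} and $B_K$ carries no transitive map.
\end{itemize}
\end{pro}

\begin{thm}\label{ana}
The continua carrying an exact map, the continua with the property {\rm(F)}, and the continua carrying a transitive map form three complete analytic subsets of $\mathcal K(Q)$. In particular, none of these classes is Borel.
\end{thm}

\pf Since an exact map yields (F), Proposition \ref{red} reduces Hurewicz's set to each of the three classes. We only have to check that they are analytic.

Consider the pairs $(X,\Gamma)\in\mathcal K(Q)\times\mathcal K(Q\times Q)$ in which $X$ is a continuum and $\Gamma$ is the graph of a map $f:X\to X$, necessarily continuous. They form a Borel set, because the conditions on $X$ and on the projections of $\Gamma$ are closed and single-valuedness is $G_\delta$. Fix countably many closed balls in $Q$ whose interiors form a base. For such balls $B,B'$ and $k\ge1$, the conditions
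\[
f^k(X\cap B)=X,\qquad f^k(X\cap B)\cap B'\ne\emptyset
\]
are relatively closed in $(X,\Gamma)$, as one sees by passing to limits of orbit segments. The condition that the interior of $B$ meets $X$ is open. Exactness and transitivity are countable combinations of these conditions, so projecting away $\Gamma$ gives analytic sets. In the same way, (F) for one finite family of balls is analytic, and (F) itself is a countable intersection of such conditions. \eop

\section{Conclusions}

The Cantor set has several features that serve different purposes. Perfectness is exactly what fine primitive chaos requires, and uncountably many components are exactly what a clopen primitive chaos requires. Nowhere dense components are exactly what a disconnected space needs for an exact map, and the map can then be modelled on the shift over a Cantor alphabet.

The contrast between Cantor sets and Peano continua noted in \cite{OO} thus takes a precise form. On the disconnected side, the existence of an exact map is decided by one $G_\delta$ condition. On the connected side, no Borel condition decides it. We have not determined the complexity of the class of continua with a mixing map, nor which spaces in Theorem \ref{main} carry exact maps of finite entropy.

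\appendix
\section{Proof of Proposition \ref{red}}

The spaces are built from variants of the diamond spaces of metric geometry. The obstruction, an open set with uncountably many components, is the one that Bellamy \cite{Be} used for maps onto the cone over the Cantor set.

Let $\varphi(s)=\operatorname{dist}(s,\Z)$, and define
\[
p:\mathbb R\times C^{\N}\to\mathbb R\times[0,1]^{\N},\qquad
p(s,c)=\bigl(s,(c_j\varphi(5^js))_{j\in\N}\bigr).
\]
We write $(s,y)$ for points of the target. For $a\in\Z$ and $L\in\mathcal K(C)$, the \emph{bead} over $[a,a+1]$ with label $L$ is
\[
D(a,L)=p([a,a+1]\times L^{\N}).
\]
A \emph{cell of order $m$} in this bead is a set
\[
p\bigl(I\times\{c\in L^{\N}:c_j=b_j\text{ for }j<m\}\bigr),
\]
where $I=[i5^{-m},(i+1)5^{-m}]\subset[a,a+1]$, $i\in\Z$, and $b_0,\ldots,b_{m-1}\in L$. The cell of order $0$ is the bead itself.

At an endpoint $s$ of $I$ we have $\varphi(5^js)=0$ for all $j\ge m$. So a cell is a union of arcs with common endpoints, and is a path connected continuum. Beads over adjacent intervals meet in one point, of the form $(a,0)$. The cells of order $m$ cover the bead. On such a cell, $s$ varies by $5^{-m}$, and $y_j$ varies by at most $5^{j-m}$ for $j<m$. Thus the diameters of the cells tend to $0$ with $m$. It follows that, in any union of beads, every open set is a union of cells.

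\medskip
\noindent\emph{The spaces.} Put
\[
A_K=D(0,K)\cup D(1,C),\qquad
T^+=\bigcup_{a\ge1}D(a,K),\qquad T^-=\bigcup_{a\le-2}D(a,C).
\]
Embed $T^+\cup T^-$ in $S^1\times[-1,1]\times[0,1]^{\N}$ by
\[
\iota(s,y)=\bigl(\exp(2\pi\sqrt{-1}\,|s|),\ 1/s,\ y/|s|\bigr),
\]
and put
\[
P^\pm=\iota(T^\pm),\qquad R=S^1\times\{0\}\times\{0\},\qquad B_K=P^+\cup R\cup P^-.
\]
The sets $P^\pm$ are path connected and open in $B_K$, and their closures in the ambient space are $P^\pm\cup R$. So $A_K$ and $B_K$ are continua. Their ambient spaces do not depend on $K$ and embed in $Q$.

If $K$ and $K'$ are at Hausdorff distance less than $\delta$, each $c\in K^{\N}$ is coordinatewise within $\delta$ of some $c'\in(K')^{\N}$, and conversely. Replacing $c$ by $c'$ changes each coordinate of $p(s,c)$ and of $\iota(p(s,c))$ by less than $\delta$. Hence $A_K$ and $B_K$ depend continuously on $K$.

\medskip
\noindent\emph{Proof of} (i). For $A_K$, apply Lemma \ref{lift} to $g(s)=\operatorname{dist}(5s,4\Z)$ on $[0,2]$. Both $[0,1]$ and $[1,2]$ are mapped onto $[0,2]$, so the lift $\Phi$ maps each bead onto $A_K$. Thus $\Phi$ is exact.

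For $B_K$, let $\zeta:\mathbb R\to\mathbb R$ be affine on each $[i/5,(i+1)/5]$, satisfy $\zeta(s+1)=\zeta(s)+1$, and take the values $0,-1,0,1,2,1$ at $0,\frac15,\ldots,1$. Apply Lemma \ref{lift} to $T^+\cup T^-$ and
\[
g(s)=-\operatorname{sgn}(s)\bigl(1+|\zeta(|s|-1)|\bigr),\qquad |s|\ge1.
\]
This map exchanges the two sides, and $|g|$ maps $[a,a+1]$ onto $[a-1,a+2]\cap[1,\infty)$ for $a\ge1$. So the image of a bead under $\Phi$ contains the opposite bead and its neighbors. Consequently every bead, and therefore every nonempty open subset of $T^+\cup T^-$, covers any given bead under some positive iterate.

For $|s|\ge2$ we have $|g(s)|=\zeta(|s|)$, which tends to infinity with $|s|$. Hence $\iota\circ\Phi\circ\iota^{-1}$ extends continuously to $B_K$, acting on $R$ as the circle map induced by $\zeta$. The extension is transitive because $P^+\cup P^-$ is dense.

\medskip
\noindent\emph{Proof of} (ii). By Lemma \ref{tame}, no continuous map sends $D(0,K)$ onto $A_K$. Since $D(0,K)$ has nonempty interior in $A_K$, the property (F) fails.

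The path components of $B_K$ are $P^+$, $P^-$ and $R$. Indeed, a path leaving $P^+$ or $P^-$ would first do so at a point of $R$. Just before that time $|s|$ would tend continuously to infinity, and the first coordinate would have no limit.

Suppose that $f:B_K\to B_K$ is transitive. It is onto and sends path components into path components. As there are only three, it permutes them and maps each onto its successor. There are three cases.
\begin{itemize}
\item If $f(P^+)=R$, then $f(R)\subset f(\overline{P^+})\subset R$, so $f$ does not permute the path components.
\item If $f(P^+)=P^+$, then no iterate of $P^+$ meets $P^-$, contrary to transitivity.
\item If $f(P^+)=P^-$, then $T^+$ maps continuously onto $T^-$, contrary to Lemma \ref{tame}.
\end{itemize}
So no transitive map exists. \eop

\begin{lem}\label{lift}
Let $K$ be uncountable. Let $T$ be a union of beads $D(a,L_a)$, at most one for each $a$, with $L_a\in\{K,C\}$, and let $J$ be its projection to $\mathbb R$. Suppose that a continuous map $g:J\to J$ sends each $[i/5,(i+1)/5]\subset J$ affinely onto an interval $[a',a'+1]$ with $a'\in\Z$. Then there is a continuous map $\Phi:T\to T$, acting as $g$ on the first coordinate, such that:
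\begin{itemize}
\item[\rm(1)] the image of each nonempty open set under some iterate contains a bead;
\item[\rm(2)] $\Phi(D(a,L_a))\supset D(a',L_{a'})$ whenever $g([a,a+1])\supset[a',a'+1]$.
\end{itemize}
\end{lem}

\pf By Proposition \ref{onto}, each of $K$ and $C$ maps continuously onto each of them. Let $I=[i/5,(i+1)/5]\subset[a,a+1]\subset J$ and $g(I)=[a',a'+1]$. Choose a continuous surjection $\rho:L_a\to L_{a'}$, and put
\[
\Phi(p(s,c))=p\bigl(g(s),(\rho(c_{j+1}))_{j\in\N}\bigr)\qquad(s\in I,\ c\in L_a^{\N}).
\]
On $I$ we have $g(s)=\pm5s+b$ with $b\in\Z$, so $\varphi(5^jg(s))=\varphi(5^{j+1}s)$. The coordinate $y_j$ of the right side is therefore $\rho(c_{j+1})\varphi(5^{j+1}s)$. This depends only on $p(s,c)$: either $\varphi(5^{j+1}s)=0$, or $p(s,c)$ determines $c_{j+1}$. So $\Phi$ is well defined over $I$. It is continuous there because $p$ is a quotient map on the compact set $I\times L_a^{\N}$. Over an endpoint $s$ of $I$ its value is $(g(s),0)$, whatever $\rho$ is. The pieces thus fit together to form a continuous map of $T$.

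Since $\rho$ is onto, the formula shows that $\Phi$ maps each cell of order $m\ge1$ onto a cell of order $m-1$. Every nonempty open set contains a cell, which gives (1). In (2), some fifth of $[a,a+1]$ is mapped onto $[a',a'+1]$, and any cell of order $1$ over that fifth is mapped onto $D(a',L_{a'})$. \eop

\begin{lem}\label{tame}
If $K$ is countable, a union of beads with label $K$ cannot be mapped continuously onto $A_K$ or onto $T^-$.
\end{lem}

\pf The union has only countably many cells. Each of its open subsets is a union of cells, and so has only countably many components. This property passes to continuous images, because an open subset of the image is the image of its open preimage.

On the other hand, $A_K$ and $T^-$ each contain a bead $D(a,C)$, whose part over $(a,a+1)$ is open. The continuous function $y_0/\varphi(s)$ maps that part onto $C$, so it has uncountably many components. \eop

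\begin{thebibliography}{99}
\bibitem{AC} S. Agronsky and J. Ceder, Each Peano subspace of $E^k$ is an $\omega$-limit set, Real Anal. Exchange 17 (1991/92), 371--378.
\bibitem{AR} E. Akin and J. Rautio, Chain transitive homeomorphisms on a space: all or none, Pacific J. Math. 291 (2017), 1--49.
\bibitem{BDHSS} F. Balibrea, T. Downarowicz, R. Hric, L'. Snoha and V. \v{S}pitalsk\'y, Almost totally disconnected minimal systems, Ergodic Theory Dynam. Systems 29 (2009), 737--766.
\bibitem{Be} D. P. Bellamy, The cone over the Cantor set: continuous maps from both directions, Proc. Topology Conference (Emory University, 1970), 8--25.
\bibitem{Co} H. Cook, Continua which admit only the identity mapping onto non-degenerate subcontinua, Fund. Math. 60 (1967), 241--249.
\bibitem{IN} A. Illanes and S. B. Nadler, Jr., Hyperspaces: Fundamentals and Recent Advances, Marcel Dekker, 1999.
\bibitem{KKO1} K. Karasov\'a, M. Kowalewski and P. Oprocha, Every nondegenerate Peano continuum admits a pure mixing selfmap, arXiv:2511.11271.
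\bibitem{KKO2} K. Karasov\'a, M. Kowalewski and P. Oprocha, Topological exactness is generic among chain transitive maps, arXiv:2612.05141.
\bibitem{KV} K. Karasov\'a and B. Vejnar, Chaos on Peano continua, arXiv:2509.01340.
\bibitem{Ke} A. S. Kechris, Classical Descriptive Set Theory, Springer, 1995.
\bibitem{MMM} G. M\"agerl, R. D. Mauldin and E. Michael, A parametrization theorem, Topology Appl. 21 (1985), 87--94.
\bibitem{O2010} Y. Ogasawara, Sufficient conditions for the existence of a primitive chaotic behavior, J. Phys. Soc. Jpn. 79 (2010), 015002.
\bibitem{O2014} Y. Ogasawara, Relation of origins of primitive chaos, arXiv:1410.7947.
\bibitem{O2015} Y. Ogasawara, A structure behind primitive chaos, arXiv:1503.06685.
\bibitem{OO} Y. Ogasawara and S. Oishi, Space guaranteeing a primitive chaotic behavior, arXiv:1203.0087.
\bibitem{O2012} Y. Ogasawara and S. Oishi, Consideration of a primitive chaos, J. Phys. Soc. Jpn. 81 (2012), 103001.
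\bibitem{Si} A. G. Sivak, On the structure of transitive $\omega$-limit sets for continuous maps, Qual. Theory Dyn. Syst. 4 (2003).
\bibitem{Wi} R. F. Williams, Classification of one dimensional attractors, Proc. Sympos. Pure Math. 14, Amer. Math. Soc., 1970, 341--361.
\end{thebibliography}

\end{document}
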